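\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact black holes in higher dimensional\\ Einsteinian cubic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Borel summation, we prove that Einsteinian cubic gravity has exact static black holes in every dimension $D\ge5$, where only formal series were known. The solutions have analytic spherical, planar or hyperbolic horizons, are asymptotically flat or AdS, and allow for the Lovelock terms of the theory. They exist when the product of the cubic coupling and the mass is negative and small, which includes light hyperbolic black holes at any coupling with a ghost-free AdS vacuum, and they are locally unique. For all $D\ge4$ they are the Borel sums of the small coupling expansion, which we show to diverge in the asymptotically flat case. We then derive the exact first law and thermodynamic volume. For $D\ge5$ and no Lovelock terms, the AdS black holes of positive mass that we construct are all super-entropic.
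\end{abstract}

\section{Introduction}

Higher curvature terms arise in effective descriptions of quantum gravity, and their effect on black holes is usually computed as a power series in the new couplings. This is a singular perturbation, since the terms treated as small contain the highest derivatives. The series need not converge, and there need not be an exact solution behind it, because the additional modes must be controlled at the horizon and at infinity at once. The difficulty is absent in Lovelock and quasi-topological gravity~\cite{Lovelock,QT}, where the static metric obeys an algebraic equation. Elsewhere one normally relies on numerical shooting. A recent exception is the computer assisted existence proof of~\cite{GJ} in four dimensional Einstein--Weyl gravity.

Here we address the question in Einsteinian cubic gravity~\cite{ECG}, whose Lagrangian is
\be\label{lag}
\mathcal L=\frac1{2\kappa}(R-2\Lambda)+\beta_1\chi_4+\kappa(\beta_2\chi_6+\lambda\mathcal P),
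\ee
where $\chi_4$ and $\chi_6$ are the Euler densities and
\be
\mathcal P=12R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b+R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}
-12R_{abcd}R^{ac}R^{bd}+8R_a^bR_b^cR_c^a .
\ee
Hennigar and Mann~\cite{HM} constructed its black holes for $\beta_1=\beta_2=0$ as series in $\lambda$ in all dimensions, and a five dimensional hyperbolic case was treated perturbatively in~\cite{DRS}. In four dimensions one metric function suffices. Bueno and Cano~\cite{BC} reduced the problem there to a second order equation and solved it numerically, using the growing mode at infinity to select the solution. This simplification was extended to higher dimensions by changing the theory~\cite{GQT,allorders}. For \eqref{lag} itself with $D\ge5$ two metric functions are needed, and we know of no construction of these black holes, analytic or numerical, beyond formal expansions.

In this paper we construct them exactly, and show that the series of~\cite{HM} determines them through Borel summation. The summability is also new, to our knowledge, in $D=4$. Solving a nonlinear equation by a fixed point argument in the Borel plane is an established method, developed by Costin~\cite{Costin} and, for singular perturbations, by Nikolaev~\cite{Nik}, from whom we also take the use of a Liouville coordinate. Their theorems do not apply directly, since the horizon is a singular point of our equations and the equation for the mass function is not singularly perturbed. We deal with both features by working with even holomorphic functions on a strip centred on the horizon.

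For the thermodynamics we treat $P=-\Lambda/\kappa$ as a pressure~\cite{KRT}. It was reported in~\cite{HM} that the perturbative solutions can violate the reverse isoperimetric inequality~\cite{CGKP}. We obtain an exact formula for the thermodynamic volume, which confirms that violations occur but changes the conditions under which they do.

The paper is arranged as follows. In Section~\ref{sec:eq} we reduce the field equations. In Section~\ref{sec:sol} we state the main result, prove existence, summability and uniqueness, and show that the series diverges. Section~\ref{sec:thermo} treats the thermodynamics. The algebra behind the reduction is given in the appendix.

\section{Field equations}\label{sec:eq}

We put $n=D-2\ge2$ and consider
\be
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2_{(k)},\qquad k=1,0,-1 .
\ee
Let $\cD=r\,d/dr$, $F=f/r^2$ and $\sigma=\cD\ln N$. The sectional curvatures of the $ij$, $ri$, $ti$ and $tr$ planes are, respectively,
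\be
\Psi=\frac k{r^2}-F,\qquad C=\Psi-Y,\qquad B=\Psi-X,\qquad A=\Psi-Z,
\ee
where
\be\label{XYZ}
Y=-\tfrac12\cD\Psi,\qquad X=Y+F\sigma,\qquad Z=X+2Y+\cD X-\sigma B .
\ee
Note that $\cD F=-2F-2C$. With $q=X^2-XY+Y^2$, the Lagrangian becomes
\be\label{Lred}
L\equiv2\kappa\mathcal L=\cZ[\phi]-\epsilon\,\cQ,\qquad \epsilon=-48n(n-1)\kappa^2\lambda ,
\ee
where
\begin{align}
\cZ[\phi]&=(n+1)(n+2)\phi-2\phi'\,[Z+n(X+Y)]+4\phi''XY,\nn\\
\cQ&=-Zq-\tfrac{n-2}{3}(X^3+Y^3)+XY(X+Y),\nn\\
\phi(\Psi)&=-\frac{2\Lambda}{(n+1)(n+2)}+\Psi+2n(n-1)\kappa\beta_1\Psi^2\nn\\
&\quad+\Big[2n(n-1)(n-2)(n-3)\kappa^2\beta_2+\frac\epsilon6\Big]\Psi^3 .
\end{align}
Primes denote derivatives with respect to $\Psi$. The density $\cZ$ has the quasi-topological form~\cite{QT,allorders}, and it enters the field equations through the polynomial
\be
h(\Psi)=\frac1n\big[(n+2)\phi-2\Psi\phi'\big].
\ee

As in~\cite{BC}, it is enough to vary $\int Nr^nL\,dr$ with respect to $N$ and $f$. The off-diagonal equations hold by symmetry, and the angular ones follow from the Bianchi identity. The result is
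\begin{align}
n(\cD+n+1)h&=\epsilon\Big\{\big[F(\cD+n-1)-B-C\big]J-B(\cD+n)q-\Psi q\nn\\
&\qquad\quad-\tfrac{n-2}{3}(X^3+Y^3)+XY(X+Y)\Big\},\label{E1}\\
2nh'\sigma&=\epsilon\Big\{(\cD+n+1+\sigma)W-2\sigma(J+q)\Big\},\label{E2}
\end{align}
where, with $G=2Y-X$,
\begin{align}
J&=-G\,\cD Y+(n+1)XY-(n+3)Y^2-\sigma B(2X-Y),\nn\\
W&=G\,\cD(F\sigma)+(n-2)XY-F\sigma Y-\sigma B(X+Y).\label{JW}
\end{align}
The term $(n-2)XY$ is what prevents a constant lapse for $D\ge5$.

As a check, take $\beta_1=\beta_2=0$ and $\Lambda=-n(n+1)/2\ell^2$. At zeroth order $\Psi=-\ell^{-2}+\mu_\infty r^{-n-1}$ and $Y=Y_0=\frac{n+1}2\mu_\infty r^{-n-1}$, with $\mu_\infty$ constant. To first order in $\epsilon$ we then find
\be\label{first}
h(\Psi)=\frac{\mu_\infty}{r^{n+1}}+\epsilon Y_0^2\Big[\frac{n-1}{n}\frac k{r^2}+\frac1{\ell^2}-\frac{7n-2}{12n}\frac{\mu_\infty}{r^{n+1}}\Big],
\qquad \ln N=\frac{n-2}{4n}\,\epsilon Y_0^2 ,
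\ee
in agreement with~\cite{HM}.

\section{Solutions in arbitrary dimensions}\label{sec:sol}

\subsection{Asymptotic behaviour and the range of parameters}

Fix a unit of length and a horizon radius $r_+$. Let $\Psi_\infty$ be a root of $h$, the curvature of the vacuum, and write $h=(\Psi-\Psi_\infty)g(\Psi)$. We define
\be
x=\ln\frac r{r_+},\quad \varrho=e^{-(n+1)x},\quad K=\frac k{r_+^2},\quad m=K-\Psi_\infty,\quad \eta=\epsilon m .
\ee
If the right sides of \eqref{E1} and \eqref{E2} are dropped, the solution with a horizon at $r_+$ has $N=1$, $h(\Psi_0)=h(K)\varrho$ and $F_0=Ke^{-2x}-\Psi_0$. It depends on $K$, $\Psi_\infty$ and the coefficients of $g$, which we call the \emph{data}. We say that the data are \emph{admissible} if
\begin{itemize}
\item either $\Psi_\infty<0$, or $\Psi_\infty=0$ and $K>0$;
\item $h'>0$ on the closed interval between $\Psi_\infty$ and $K$;
\item $F_0>0$ for $x>0$, and $\cD F_0>0$ at $x=0$.
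\end{itemize}
Thus the reference solution is a non-extremal AdS or asymptotically flat black hole. The condition $h'(\Psi_\infty)>0$ is the absence of ghosts in the vacuum. We allow $m=0$ as a limiting case.

\begin{theorem}
Let $D\ge4$ and let $\mathcal K$ be a compact set of admissible data. There is $\eta_*>0$ such that the following hold for data in $\mathcal K$ and $0<\eta<\eta_*$.

\emph{(i)} The field equations have an exact solution with $f$ and $N$ real analytic on $r\ge r_+$, including the horizon. The function $f$ has a simple zero at $r_+$ and is positive for $r>r_+$, the lapse is positive, and uniformly in $r$,
\be
\Psi=\Psi_0+O(\eta m\varrho),\qquad N=1+O(\eta m\varrho^2).
\ee

\emph{(ii)} For a small constant $c_0$ and any fixed large $c_1$, on which $\eta_*$ may depend, this is the only smooth solution on $r\ge r_+$ with $f(r_+)=0$ and $N(\infty)=1$ that obeys
\be\label{class}
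|\Psi-\Psi_0|\le c_0|m|\varrho,\qquad |y|+|\cD y|+\bar F\,|\cD^2y|\le c_1|m|\varrho\quad (y=Y,\sigma),
\ee
where $\bar F=e^{-2x}+|\Psi_\infty|$. It depends analytically on $r_+$, and also on $\Lambda$ if $\Psi_\infty<0$.

\emph{(iii)} Fix $r_+$, $\Lambda$, $\beta_1$ and $\beta_2$ so that the data at $\lambda=0$ are admissible, with $m=m_0\neq0$. Put $\zeta^{-2}=\epsilon m_0$, and let $\sum_i f_i(r)\zeta^{-2i}$ be the small $\lambda$ expansion of $f$ at fixed $r_+$. Then
\be
\hat f(r,\tau)=\sum_{i\ge1}f_i(r)\frac{\tau^{2i-1}}{(2i-1)!}
\ee
converges near $\tau=0$ and continues to a strip about the real axis, where it grows at most exponentially. For all real $\zeta$ above a constant independent of $r$, the solution in \emph{(i)} is
\be
f(r)=f_0(r)+\int_0^\infty e^{-\zeta\tau}\hat f(r,\tau)\,d\tau ,\qquad r\ge r_+ .
\ee
The same holds for $N$.
\end{theorem}

In (i) and (ii) the dependence of $h$ on $\lambda$ is kept exactly, and only the product $\epsilon m$ has to be small. The mass will turn out to have the sign of $m$, so $\eta>0$ says that $\lambda$ and the mass have opposite signs.

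\begin{corollary}
\emph{(a)} Let $\beta_1=\beta_2=0$ and $0<\ell\le\infty$. There is $c_D>0$, depending only on $D$, such that a spherical black hole exists whenever
\be
0<-\kappa^2\lambda<c_D\min(r_+,\ell)^4 .
\ee
For finite $\ell$ and $0<-\kappa^2\lambda<c_D\ell^4$ there are planar and hyperbolic black holes of every positive mass.

\emph{(b)} For any couplings with $\lambda\ne0$ that admit a ghost-free AdS vacuum, there are hyperbolic black holes of every sufficiently small mass with sign opposite to that of $\lambda$.
\end{corollary}

To obtain (a), note that the data of Einstein gravity have $g=1$, $\Psi_\infty=-\ell^{-2}$ and
\be
F_0=\ell^{-2}(1-\varrho)+K(e^{-2x}-\varrho).
\ee
In suitable units they lie in one of two compact admissible sets: $K\ge0$ with $\max(K,\ell^{-2})=1$, or $\ell=1$ with $-1\le K\le0$. The true data differ from these by $O(\epsilon)$, and we shall see that admissibility is an open condition within $\Psi_\infty\le0$. For (b), the point $K=\Psi_\infty<0$ is admissible, since $F_0=|\Psi_\infty|(1-e^{-2x})$, and we take $\mathcal K$ to be a neighbourhood of it. The mass is continuous in $r_+$, and by \eqref{MTS} below it covers the stated ranges.

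In what follows, $a\lesssim b$ means $a\le cb$ with $c$ uniform on a compact neighbourhood of $\mathcal K$ within $\Psi_\infty\le0$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Near horizon structure}\label{sec:nh}

Let $\Theta$ be the inverse of the map $\psi\mapsto\psi\,g(\Psi_\infty+m\psi)/g(K)$. By admissibility it is holomorphic near $[0,1]$ and in the data, even at $m=0$. It satisfies $\Theta(0)=0$ and $\Theta(1)=1$. We introduce new unknowns $U=(u,v)$ by
\be\label{vars}
\Psi=\Psi_\infty+m\,\Theta\big(\varrho(1+w)\big),\qquad w=\int_0^x\varrho u\,dx,\qquad\sigma=m\varrho^2v .
\ee
The reference solution is $U=0$, and $f(r_+)=0$ holds for every $U$. We have
\be\label{Yu}
h(\Psi)=m\,g(K)\varrho\,(1+w),\qquad Y=\frac{m\,g(K)\varrho}{2h'(\Psi)}\big[(n+1)(1+w)-\varrho u\big],
\ee
so the left side of \eqref{E1} is $nm\,g(K)\varrho^2u$.

The braces in \eqref{E1} and \eqref{E2} are polynomials in $F$, $\Psi$, $Y$, $\sigma$ and the derivatives of $Y$ and $\sigma$. Every monomial is at least quadratic in $Y$, $\sigma$ and their derivatives, and so carries a factor $m^2\varrho^2$. Second derivatives occur only as $-FG\,\cD^2Y$ in \eqref{E1} and as $FG\,\cD^2\sigma$ in \eqref{E2}. The two equations therefore have the same principal part:
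\be\label{Ueq}
U=\eta\,\big[\Omega\,\cD^2U+\Phi\big],\qquad\Omega=\frac{FG}{2nm\,h'(\Psi)} .
\ee
Here $\Phi$ is a polynomial in $U$ and $\varrho\,\cD U$ whose coefficients are holomorphic in $e^{-2x}$, $\varrho$, $w$ and the data. Since $w$ is an integral of $u$, \eqref{Ueq} is a recursion for the small coupling expansion, which is therefore unique.

At the horizon $F=0$, $X=Y=G$ and $\cD F=-2B$. The first derivatives in \eqref{E1} then cancel between $-2BJ$ and $-B\,\cD q$. Those in \eqref{E2} appear linearly, and the coefficient of $\cD\sigma$ is $2Y\cD F-2BY=3Y\cD F$. Hence $\Phi$ is affine in $\cD U$ at $x=0$, with
\be\label{jac}
\frac{\partial\Phi}{\partial(\cD U)}\bigg|_{x=0}=\begin{pmatrix}0&0\\ *&3\,\cD\Omega\end{pmatrix}.
\ee

We next continue the reference solution to the half-strip $\re x>-d_0$, $|\im x|<d_0$. For small $d_0$ we have there
\be\label{F0}
|F_0|\asymp\min(1,|x|)\,\big(|\Psi_\infty|+|e^{-2x}|\big).
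\ee
For bounded $x$ this follows from admissibility by continuity. For large $\re x$ it follows from $F_0=|\Psi_\infty|+Ke^{-2x}+O(\varrho)$, because near any admissible point either $|\Psi_\infty|$ or $K$ has a positive lower bound. The same argument shows that admissibility is open.

The value of $\Omega$ on the reference solution is
\be
\Omega_0=\frac{(n+1)g(K)}{4n\,h'(\Psi_0)^2}\,\varrho F_0,\qquad |\Omega_0|+|\cD\Omega_0|\lesssim|\varrho| .
\ee
We use the Liouville coordinate $\xi=\int_0^x\Omega_0^{-1/2}dx$, and denote $d/d\xi$ by a dot. Its inverse $x(\xi)$ solves
\be
\ddot x=\tfrac12\cD\Omega_0(x),\qquad x(0)=\dot x(0)=0,\qquad \dot x^2=\Omega_0 .
\ee
It is even, and maps $\xi\ge0$ onto $x\ge0$. Apply Cauchy's existence theorem at each real point. Since the bounds on $\Omega_0$ are uniform, $x(\xi)$ extends holomorphically to a strip $|\im\xi|<2d$, with $|x(\xi)-x(\re\xi)|\lesssim d$. Near the origin $x=\frac14\cD\Omega_0(0)\xi^2+O(\xi^4)$. So for a small fixed $d$ the image lies in the half-strip, $x$ vanishes only at $\xi=0$, and $|x|$ is bounded below for $|\xi|\ge d$. By \eqref{F0},
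\be\label{away}
|\varrho/F_0|+|\varrho/\dot x|\lesssim1\qquad\text{for }|\xi|\ge d\text{ in the strip}.
\ee

An even holomorphic function of $\xi$ is a holomorphic function of $r$ near $r_+$. Regularity at the horizon is thus simply evenness. Moreover, the horizon singularity disappears from the estimates. If $U$ is even and holomorphic, then so are $w=\int_0^\xi\varrho\,\dot x\,u\,d\xi$, $\varrho w/F_0$ and $\varrho\,\cD U=\varrho\,\dot U/\dot x$. On any strip of half-width between $d$ and $2d$ they obey
\be\label{ops}
\sup|w|+\sup|\varrho w/F_0|\lesssim\sup|U|,\qquad\sup|\varrho\,\cD U|\lesssim\sup|\dot U| .
\ee
For $w$ we integrate along the real axis and then vertically. For the two quotients we use \eqref{away} outside the disc $|\xi|<d$ and the maximum modulus principle inside it.

\subsection{Solution as a Borel sum}\label{sec:borel}

To prove (iii) and the analytic dependence, we let the data move while keeping $F_0$, $\Omega_0$ and $\xi$ fixed at reference values. We also introduce a large parameter $\zeta$. Let $p$ be the vector consisting of the changes in $K$ and $g$, the relative change in $\Psi_\infty$, and $\zeta^2\eta-1$. A vanishing $\Psi_\infty$ is not varied. We suppose that
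\be\label{p}
p=\zeta^{-2}\,\tilde p(\zeta^{-2}),
\ee
with $\tilde p$ holomorphic and bounded near the origin. Part (i) needs only $p=0$.

Put $\Gamma=\zeta^2\eta\,\Omega/\Omega_0$. From \eqref{vars},
\be
F=-\Psi_\infty(1-e^{-2x})+m\big[e^{-2x}-\Theta(\varrho)\big]-m\big[\Theta(\varrho(1+w))-\Theta(\varrho)\big].
\ee
By \eqref{F0} the first two terms remain bounded after division by $F_0$. The last is $\varrho w$ times a holomorphic function. It follows that $\Gamma$ is a function of $\xi$ and
\be
\mathbf y=(U,\;w,\;\varrho w/F_0,\;p)
\ee
that is bounded and holomorphic on the strip times a fixed polydisc. It is even in $\xi$ and equals $1$ at $\mathbf y=0$. On a smaller polydisc we may write $1-\Gamma^{-1}=\sum_jy_j\gamma_j(\xi,\mathbf y)$ with bounded holomorphic $\gamma_j$. Equation \eqref{Ueq} now reads
\be\label{fp}
(\zeta^2-\partial_\xi^2)U=\cG,\qquad\cG=\Xi+(\zeta U)\sum_j(\zeta y_j)\gamma_j ,
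\ee
where
\be
\Xi=\zeta^2\eta\,\Gamma^{-1}\Phi-\tfrac12(\cD\Omega_0)\,\cD U .
\ee
The point of this form is that $\cG$ is a bounded holomorphic function of $\xi$, $\mathbf y$, $\zeta\mathbf y$ and $\varrho\,\cD U$ when these last three lie in a fixed polydisc. It has no other dependence on $\zeta$.

We solve \eqref{fp} among expressions of the form
\be\label{lap}
a=a_0(\xi)+\int_0^\infty e^{-\zeta\tau}\,\hat a(\xi,\tau)\,d\tau .
\ee
Both $a_0$ and $\hat a$ are even in $\xi$. The first is holomorphic on $|\im\xi|<2d$, and the second on
\be
\mathcal U=\{|\im\tau|<d,\ \ |\im\xi|+|\im\tau|<2d\}.
\ee
For a constant $R_0>0$ define
\be
\|a\|=\sup|a_0|+\int_0^\infty e^{-R_0t}\sup_{\mathcal U\cap\{|\tau|=t\}}|\hat a|\;dt .
\ee
Multiplication of two such expressions convolves their transforms along the segment $[0,\tau]$, so $\|ab\|\le\|a\|\,\|b\|$. By the mean value property in $\tau$, the norm bounds $e^{-R_0|\tau|}|\hat a|$ at any fixed distance from the boundary of $\mathcal U$. The space is therefore a Banach algebra, and $\|\zeta^{-1}\|=1/R_0$.

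In the Borel plane, $\zeta^2-\partial_\xi^2$ is the wave operator $\partial_\tau^2-\partial_\xi^2$. We invert it by d'Alembert's formula, setting $U_0=0$ and
\be\label{dal}
\hat U(\xi,\tau)=\frac12\int_{\xi-\tau}^{\xi+\tau}\cG_0(\xi')\,d\xi'
+\frac12\int_0^\tau d\tau'\int_{\xi-\tau+\tau'}^{\xi+\tau-\tau'}\hat\cG(\xi',\tau')\,d\xi' .
\ee
The paths are straight, and they stay in $\mathcal U$ because
\be
|\im\xi'|+|\im\tau'|\le|\im\xi|+|\im\tau| .
\ee
The result is even in $\xi$. Since $\hat U(\xi,0)=0$, the transform of $\zeta U$ is $\partial_\tau\hat U$. Differentiating \eqref{dal} in $\tau$ or $\xi$ replaces each $\xi'$ integral by its two endpoint values. Hence
\be
\|U\|\le R_0^{-2}\|\cG\|,\qquad\|\zeta U\|,\ \|\dot U\|\le R_0^{-1}\|\cG\| ,
\ee
where the same norm is used for the odd function $\dot U$. We apply \eqref{ops} at each fixed $\tau$ and use \eqref{p}. This shows that $\mathbf y$, $\zeta\mathbf y$ and $\varrho\,\cD U$ are affine functions of $\cG$ whose constant and linear parts are all $O(1/R_0)$.

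By Cauchy's estimates, the Taylor series of the right side of the second equation in \eqref{fp} converges in the algebra and is Lipschitz when its arguments lie in a fixed ball. Let $c_2$ be its norm at zero argument. For large $R_0$, that equation therefore defines a map of the ball $\|\cG\|\le c_2+1$ into itself with Lipschitz constant $O(1/R_0)$. It has a unique fixed point there.

For $\zeta\ge R_0$, evaluating \eqref{lap} is a continuous algebra homomorphism into the bounded even holomorphic functions on the strip. It takes \eqref{dal} to
\be
U(\xi)=\frac1{2\zeta}\int_{-\infty}^{\infty}e^{-\zeta|t|}\,\cG(\xi+t)\,dt .
\ee
This is an exact solution of \eqref{fp}, and hence of the field equations. It is real for real parameters, since the iteration preserves reality. It satisfies $|U|\lesssim\zeta^{-2}$ on the strip, so Cauchy's estimates give
\be\label{bounds}
|U|+|\dot U|+|\ddot U|+|\varrho\,\cD U|+|\varrho\bar F\,\cD^2U|\lesssim\zeta^{-2}\qquad(x\ge0).
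\ee
For the last term we have used $\varrho\bar F\asymp\Omega_0$ away from the horizon and holomorphy in $x$ near it. Also $F/F_0=1+O(\zeta^{-2})$, so $f$ has a simple zero at $r_+$ and no other zero outside. Setting
\be\label{N}
\ln N=-m\int_x^\infty\varrho^2v\,dx
\ee
and $p=0$ proves (i), and shows that the solution obeys \eqref{class}. In $D=4$ the iteration preserves $v=0$, and we recover $N=1$.

For (iii) we take the reference data at $\lambda=0$. The root $\Psi_\infty$ is simple, so the data are holomorphic in $\epsilon$ and \eqref{p} holds. By \eqref{vars} and \eqref{N}, $f$ and $N$ have the form \eqref{lap} at each real $r\ge r_+$, with the same $R_0$. Watson's lemma shows that the Taylor coefficients of their transforms give their asymptotic expansion in $1/\zeta$. This expansion solves the recursion \eqref{Ueq}, so it is the small coupling series.

Finally, take $\tilde p$ to be a constant in the unit polydisc. The fixed point is a uniform limit of iterates, so it is holomorphic in $\tilde p$. At fixed $\zeta$ this gives an analytic family covering all nearby values of $r_+$, and of $\Lambda$ if $\Psi_\infty<0$. The solutions in this paragraph and the last obey \eqref{class} relative to their own data. The uniqueness statement, to which we now turn, identifies them with those of (i).

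\subsection{Uniqueness}

We set $p=0$, so that $\zeta^{-2}=\eta$, and allow constants to depend on $c_1$. For small $c_0$, any solution obeying \eqref{class} can be written as in \eqref{vars}. Inserting \eqref{class} into the right sides of \eqref{E1} and \eqref{E2} gives $|U|\lesssim\eta$, and hence $|\mathbf y|\lesssim\eta$. By \eqref{Yu} and \eqref{class}, $\varrho\,\cD U$ is uniformly bounded, and it is uniformly Lipschitz on $0\le x\le1$. Equation \eqref{fp} then bounds $\ddot U$, so $\dot U$ is bounded too.

Let $\Delta$ be the difference of two such solutions. It is a smooth even function of $\xi$, and the difference of the two vectors $\mathbf y$ is $O(\sup|\Delta|)$. Because $\zeta^2\mathbf y$ is bounded, the sum in \eqref{fp} changes by $O(\sup|\Delta|)$. The change in $\Xi$ is
\be
\mathsf A\,\varrho\,\cD\Delta+O(\sup|\Delta|),
\ee
where the matrix $\mathsf A$ is an average of the Jacobian of $\Xi$ in $\varrho\,\cD U$, taken at the first solution's $\mathbf y$. It is bounded, and Lipschitz on $0\le x\le1$. At the horizon $\cD\Omega=\Gamma\,\cD\Omega_0$. So by \eqref{jac}, $\mathsf A(0)$ is triangular with diagonal entries $-\frac12\cD\Omega_0(0)$ and $\frac52\cD\Omega_0(0)$. Using $\dot x=\frac12\cD\Omega_0(0)\xi+O(\xi^3)$ near the horizon and \eqref{away} elsewhere, we get
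\be\label{diff}
\zeta^2\Delta-\ddot\Delta-\frac1\xi\begin{pmatrix}-1&0\\ *&5\end{pmatrix}\dot\Delta=O\big(\sup|\Delta|+\sup|\dot\Delta|\big).
\ee
The matrix is constant and bounded. It has distinct eigenvalues, so it is diagonalized by a bounded matrix with bounded inverse.

It remains to study one component $y$, which is bounded, smooth and even, and satisfies
\be
|\zeta^2y-\ddot y-b\dot y/\xi|\le E,\qquad b=-1\text{ or }5 .
\ee
We claim that $\zeta^2|y|+\zeta|\dot y|\lesssim E$. By rescaling we may take $\zeta=1$. At a maximum of $\pm y-\varepsilon\xi^2$, with $\varepsilon>0$, we have
\be
\pm(\ddot y+b\dot y/\xi)\le2(1+b)\varepsilon .
\ee
This is true at $\xi=0$ as well, because there the left side is $\pm(1+b)\ddot y(0)$ and $b\ge-1$. Letting $\varepsilon\to0$ gives $|y|\le E$.

It follows that $|\partial_\xi(\xi^b\dot y)|\le2E\xi^b$, and that every unit interval contains a point where $|\dot y|\le2E$. For $\xi\ge1$ we integrate from such a point in $[\xi+1,\xi+2]$ and find $|\dot y|\lesssim E$. For $\xi<1$ and $b=-1$ the same integration gives $|\dot y|\lesssim E\xi(1+|\ln\xi|)$. For $\xi<1$ and $b=5$ we integrate from the origin. This proves the claim.

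Applied to \eqref{diff}, the claim gives
\be
\zeta^2\sup|\Delta|+\zeta\sup|\dot\Delta|\lesssim\sup|\Delta|+\sup|\dot\Delta| ,
\ee
which forces $\Delta=0$ for large $\zeta$. This completes the proof of the theorem. In particular, within the class \eqref{class} the two free parameters of the near horizon expansion in~\cite{HM} are fixed by the conditions at infinity.

\subsection{Divergence of the small $\lambda$ expansion}

We now show that resummation cannot be avoided. Take $\Lambda=\beta_1=\beta_2=0$, $k=1$ and $r_+=1$. \emph{For every $D\ge4$ and almost every $r>1$, the small $\lambda$ series for $f(r)$ has zero radius of convergence.}

We first expand at fixed $\mu_\infty$, the coefficient of $r^{-n-1}$ in $\Psi$. Solving \eqref{E1} and \eqref{E2} order by order gives
\be\label{zy}
\Psi=\frac{\mu_\infty}{r^{n+1}}\sum_{i\ge0}a_i(y)z^i,\qquad z=\frac{\epsilon\mu_\infty}{r^{n+3}},\qquad y=\frac{\mu_\infty}{r^{n-1}} ,
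\ee
where $a_0=1$ and $a_i$ is a polynomial of degree at most $i$. The series for $Y$ and for $e=Y-X$ have the same form. Measure $\Psi$, $Y$ and $e$ in units of $\mu_\infty r^{-n-1}$, and $J$ and $W$ in the square of this unit. Setting $y=0$ replaces $F$ by $r^{-2}$ and removes all cubic terms. With $\theta=(n+3)z\partial_z$, the equations close:
\begin{align}
\Psi&=1+\frac znJ,& J&=(Y+e)\,\theta Y+(n-1)Y^2,\nn\\
2Y&=(n+1+\theta)\Psi,& W&=(Y+e)\,\theta e+(n+1)e^2+4Ye+(n-2)Y^2,\nn\\
2n\,e&=z(n+1+\theta)W .
\end{align}
By induction, all Taylor coefficients in $z$ are non-negative, and $a_1(0)=(n-1)(n+1)^2/4n>0$. The constant term of $Y$ is $(n+1)/2$, and its $i$th coefficient is at least $\frac12(n+3)i\,a_i(0)$. Keeping only one contribution to $Y\theta Y$, we find
\be\label{growth}
a_{i+1}(0)\ge\frac{(n+1)(n+3)^2}{4n}\,i^2a_i(0)\ge i^2a_i(0).
\ee
The coefficients thus grow at least as fast as $(i-1)!^{\,2}$.

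The series at fixed $r_+$, say $\sum_i\epsilon^i\Psi_i(r)$, is obtained from \eqref{zy} by substituting a formal series $\mu_\infty(\epsilon)=1+O(\epsilon)$. Each $\Psi_i$ is a polynomial in $1/r$ of degree at most $(2i+1)(n+1)$. Suppose that the series had a positive radius of convergence for $r$ in a set of positive measure. Then, for some $c$, we would have $|\Psi_i|\le c^{i+1}$ for all $i$ when $1/r$ lies in a set $\mathcal S\subset[0,1]$ of positive measure.

Remez's inequality~\cite{BE} states that a real polynomial of degree $j$ bounded by $1$ on $\mathcal S$ is bounded by $(4/|\mathcal S|)^j$ on $[0,1]$. The coefficients of $\Psi_i$ would therefore grow at most geometrically in $i$, and $\Psi$ would be a convergent double series in $\epsilon$ and $1/r$. In particular $\mu_\infty(\epsilon)$ would converge. The change of variables
\be
\tilde r=\mu_\infty^{-1/(n-1)}r,\qquad\tilde\epsilon=\mu_\infty^{-4/(n-1)}\epsilon
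\ee
would then be analytic and invertible near $\epsilon=1/r=0$. It would make $\sum_ia_i(y)z^i$ a convergent series in $\tilde\epsilon$ and $1/\tilde r$. The coefficient of $\tilde\epsilon^{\,i}\tilde r^{-i(n+3)}$ in that series is $a_i(0)$, contradicting \eqref{growth}.

\section{Thermodynamics}\label{sec:thermo}

Let $\omega$ be the volume of $d\Sigma^2_{(k)}$, taken to be compact, and let $\mu=r^{n+1}h(\Psi)$. By \eqref{Yu}, $\mu$ tends to a limit $\mu_\infty=r_+^{n+1}m\,g(K)[1+O(\eta)]$, and
\be
f=k-\Psi_\infty r^2-\frac{\mu_\infty}{h'(\Psi_\infty)\,r^{n-1}}+O(r^{-2n}).
\ee
The effective gravitational coupling of the vacuum is $\kappa/h'(\Psi_\infty)$. The mass, the temperature and the Wald entropy~\cite{IW} are then
\be\label{MTS}
M=\frac{n\omega\mu_\infty}{2\kappa},\qquad T=\frac{N\partial_rf}{4\pi}\bigg|_{r_+},\qquad
S=\frac{\pi\omega}{\kappa}\,r^nL_A\Big|_{r_+},
\ee
where $L_A=2\phi'-\epsilon q$. Subscripts on $L(A,B,C,\Psi)$ denote partial derivatives.

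We derive the first law by the method of~\cite{IW}. By part (ii) of the theorem we may vary $r_+$, and also $\Lambda$ in the AdS case, with the other couplings fixed. Let $\delta$ denote this variation at fixed $r$, and put $\Pi=L_B-(\cD+n)L_A$. On a solution, \eqref{var} gives
\be
\delta(Nr^nL)=\partial_r\vartheta-2Nr^n\delta\Lambda .
\ee
Since $L$ is unchanged by a constant rescaling of $N$, the same identity with $\delta N=N$ and $\delta f=0$ gives
\be
Nr^nL=\partial_r\big[r^{n+1}N(BL_A-F\Pi)\big].
\ee
Varying this and subtracting, we obtain
\be\label{H}
\partial_rH=-2Nr^n\delta\Lambda,\qquad H=r^{n+1}N\Big[B\,\delta L_A-F\,\delta\Pi-\tfrac12(L_C-\Pi)\,\delta\Psi\Big].
\ee

At the horizon $F=0$, $L_B=L_C$, $\delta\Psi=-2B\,\delta r_+/r_+$ and $rNB=-2\pi T$. Hence $H(r_+)=-2\kappa T\,\delta S/\omega$.

At large $r$ the contribution of $\cQ$ to $H$ is $O(r^{n+1}\varrho^2)$ and tends to zero. This follows from \eqref{bounds}, together with the same bounds for parameter derivatives, which hold by Cauchy's estimates in $\tilde p$. The contribution of $\cZ$ is exactly
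\be
-nNr^{n+1}h'\,\delta\Psi=-N\Big[n\,\delta\mu+\frac{2r^{n+1}}{n+1}\,\delta\Lambda\Big].
\ee
We integrate \eqref{H} from the horizon to infinity and use $N=1+O(\varrho^2)$. The divergent terms cancel, leaving
\be\label{law}
\delta M=T\,\delta S+V\,\delta P,\qquad
V=\omega\Big[\frac{r_+^{n+1}}{n+1}-\int_{r_+}^\infty(N-1)\,r^n\,dr\Big].
\ee
The thermodynamic volume is thus the regularized integral of $\sqrt{-g}$, as expected from~\cite{KRT}. See~\cite{FLLL} for related volume formulae and their bearing on the isoperimetric ratio
\be
\mathcal R=\Big(\frac{(n+1)V}{\omega\,r_+^{n+1}}\Big)^{1/(n+1)} .
\ee
The reverse isoperimetric inequality is $\mathcal R\ge1$, and black holes that violate it are called super-entropic. In $D=4$ we have $N=1$ and $\mathcal R=1$.

For $D\ge5$ we can determine the sign of $N-1$ on the whole exterior. By \eqref{Ueq} and \eqref{bounds}, $U=\eta\,\Phi|_{U=0}+O(\eta^2)$ uniformly in $r$. On the reference solution
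\be
Y_0=\frac{(n+1)h}{2h'},\qquad\cD Y_0=-(n+1)Y_0\Big(1-\frac{hh''}{h'^2}\Big),
\ee
so \eqref{E2} gives
\be
\sigma=-\frac{(n-2)(n+1)}{2nh'}\,\epsilon Y_0^2\Big[1-\frac{2hh''}{h'^2}+O(\eta)\Big].
\ee
The bracket is close to $1$ for both families in the corollary, after decreasing $c_D$ or the range of masses if necessary. Indeed $h''=O(\epsilon)$ in case (a), and $h=O(m)$ in case (b). Then $N-1$ has the sign of $\epsilon$ at every radius, and \eqref{law} yields the following.

\emph{For $D\ge5$, the AdS black holes of the corollary have $\mathcal R<1$ if $\lambda<0$ and $\mathcal R>1$ if $\lambda>0$.}

Those of positive mass are therefore all super-entropic. In case (a),
\be
\mathcal R^{n+1}=1+3(n-1)(n-2)(n+1)^2\kappa^2\lambda\Big(\frac k{r_+^2}+\frac1{\ell^2}\Big)^2+O(\lambda^2).
\ee

This differs from~\cite{HM}, where violations were found for both signs of $\lambda$ in $D=5$. There the temperature was computed with $N(r_+)=1$, and the mass was defined by integrating the first law. Since $N(r_+)/N(\infty)$ depends on $r_+$, that choice rescales time by a factor that varies from one black hole to another. With $N(\infty)=1$ the first law holds for the mass read off at infinity. For $\beta_1=\beta_2=0$, \eqref{first} gives
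\be
M=\frac{n\omega r_+^{n+1}}{2\kappa}\Big[h(K)-\frac{(n+1)^2}{48n}\,\epsilon m^2\big((5n+2)m-12K\big)\Big]+O(\epsilon^2),
\ee
and the logarithm found at this order in five dimensions in~\cite{HM} is absent.

\section{Conclusion}

We have shown that the higher dimensional black holes of Einsteinian cubic gravity exist as exact solutions with analytic horizons, for all three horizon geometries and in the presence of the Lovelock terms. They are locally unique, and the perturbative series determines them completely even where it diverges. The proof rests on the fact that the two field equations share a single principal coefficient, so that one coordinate turns both into wave equations in the Borel plane. The solutions obey an exact first law, and for the families in the corollary the sign of the coupling decides the reverse isoperimetric inequality.

Several questions remain open. We have not computed $\eta_*$, and we do not know whether spherical black holes with $D\ge5$ persist to arbitrarily small radius. For $\eta<0$ the additional modes oscillate, and our argument gives neither existence nor non-existence. Our results concern static solutions only, and do not bear on the dynamical instabilities discussed in four dimensions in~\cite{DT,BCH}. It would be interesting to locate the singularities of the Borel transform, which should govern the case $\eta<0$.

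\appendix

\section{The reduced Lagrangian and its variation}

Let $\mathsf k_{ab}$ be the symmetric matrix of sectional curvatures, with zero diagonal. The Ricci eigenvalues are
\be
R_t=A+nB,\qquad R_r=A+nC,\qquad R_i=B+C+(n-1)\Psi .
\ee
For a diagonal curvature tensor,
\be
\mathcal P=12\operatorname{tr}\mathsf k^3+4\sum_{a,b}\mathsf k_{ab}^3-12\sum_{a,b}\mathsf k_{ab}R_aR_b+8\,(R_t^3+R_r^3+nR_i^3),
\ee
where
\begin{align}
\operatorname{tr}\mathsf k^3&=6nABC+3n(n-1)(B^2+C^2)\Psi+n(n-1)(n-2)\Psi^3,\nn\\
\sum_{a,b}\mathsf k_{ab}^3&=2A^3+2n(B^3+C^3)+n(n-1)\Psi^3,\nn\\
\sum_{a,b}\mathsf k_{ab}R_aR_b&=2AR_tR_r+2n(BR_t+CR_r)R_i+n(n-1)\Psi R_i^2 .
\end{align}
The terms in $A^3$ and $A^2$ cancel, leaving
\begin{align}
\frac{\mathcal P}{4n(n-1)}&=6A\big[B^2+C^2-BC-\Psi(B+C)\big]+2(n-2)(B^3+C^3)-6BC(B+C)\nn\\
&\quad+6\Psi\big[BC-(n-2)(B^2+C^2)\big]-(n-2)(n-3)\Psi^3\nn\\
&=6\cQ-\cZ[\Psi^3].
\end{align}
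The Euler density $\chi_{2j}$ is $2^jj!$ times the sum of the products of sectional curvatures over $j$ disjoint coordinate planes. Counting these gives
\be
R=\cZ[\Psi],\qquad\chi_4=n(n-1)\cZ[\Psi^2],\qquad\chi_6=n(n-1)(n-2)(n-3)\cZ[\Psi^3],
\ee
and \eqref{Lred} follows.

For the variation we use
\be
C=-\frac{\partial_rf}{2r},\qquad rNB=-\tfrac12N\partial_rf-f\partial_rN,\qquad NA=\partial_r(rNB).
\ee
For any $L(A,B,C,\Psi)$, with $\Pi=L_B-(\cD+n)L_A$, integration by parts gives
\be\label{var}
\delta(Nr^nL)=r^n\mathcal E_N\,\delta N+\tfrac12Nr^{n-2}\mathcal E_f\,\delta f+\partial_r\vartheta ,
\ee
where
\begin{align}
\mathcal E_N&=L-AL_A-BL_B+\big[F(\cD+n-1)-C\big]\Pi,\nn\\
\mathcal E_f&=(\cD+n-1+\sigma)(\Pi+L_C)-2\sigma\Pi-2L_\Psi,\nn\\
\vartheta&=r^nL_A\,\delta(rNB)-r^{n-1}\big[\Pi f\,\delta N+\tfrac12N(\Pi+L_C)\,\delta f\big].
\end{align}
For $L=\cZ$ the partial derivatives are
\begin{gather}
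\cZ_A=2\phi',\qquad\cZ_B=2n\phi'-4\phi''Y,\qquad\cZ_C=2n\phi'-4\phi''X,\nn\\
\cZ_\Psi=n(n-1)\phi'-2\phi''\,[Z+(n-2)(X+Y)]+4\phi'''XY .
\end{gather}
Hence $\Pi=0$, $\mathcal E_N=n[(n+1)h-2h'Y]$ and $\mathcal E_f=2nh'\sigma$. These are the left sides of \eqref{E1} and \eqref{E2}. For $L=\cQ$ we have
\begin{gather}
\cQ_A=q,\qquad\cQ_B=Z(2X-Y)+(n-2)X^2-2XY-Y^2,\nn\\
\cQ_C=Z(2Y-X)+(n-2)Y^2-2XY-X^2,\qquad\cQ_\Psi=-\cQ_A-\cQ_B-\cQ_C .
\end{gather}
Substituting $Z$ from \eqref{XYZ} gives $\Pi=J$ and $\Pi+\cQ_C+2q=W$, with $J$ and $W$ as in \eqref{JW}. Then $\mathcal E_N$ and $\mathcal E_f$ are the expressions in braces in \eqref{E1} and \eqref{E2}.

\begin{thebibliography}{99}
\bibitem{Lovelock} D.~Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. 12 (1971) 498.
\bibitem{QT} J.~Oliva and S.~Ray, \emph{A new cubic theory of gravity in five dimensions}, arXiv:1003.4773; R.~C.~Myers and B.~Robinson, \emph{Black holes in quasi-topological gravity}, arXiv:1003.5357.
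\bibitem{GJ} K.~Goldstein and V.~Jejjala, \emph{A computer assisted existence proof for a non-Schwarzschild black hole in Einstein--Weyl gravity}, arXiv:2609.21797.
\bibitem{ECG} P.~Bueno and P.~A.~Cano, \emph{Einsteinian cubic gravity}, Phys. Rev. D 94 (2016) 104005, arXiv:1607.06463.
\bibitem{HM} R.~A.~Hennigar and R.~B.~Mann, \emph{Black holes in Einsteinian cubic gravity}, Phys. Rev. D 95 (2017) 064055, arXiv:1610.06675.
\bibitem{DRS} A.~Dey, P.~Roy and T.~Sarkar, \emph{On holographic R\'enyi entropy in some modified theories of gravity}, JHEP 04 (2018) 098, arXiv:1609.02290.
\bibitem{BC} P.~Bueno and P.~A.~Cano, \emph{Four-dimensional black holes in Einsteinian cubic gravity}, Phys. Rev. D 94 (2016) 124051, arXiv:1610.08019.
\bibitem{GQT} R.~A.~Hennigar, D.~Kubiz\v n\'ak and R.~B.~Mann, \emph{Generalized quasitopological gravity}, Phys. Rev. D 95 (2017) 104042, arXiv:1703.01631.
\bibitem{allorders} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, \emph{(Generalized) quasi-topological gravities at all orders}, arXiv:1909.07983.
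\bibitem{Costin} O.~Costin, \emph{On Borel summation and Stokes phenomena of nonlinear differential systems}, arXiv:math/0608408.
\bibitem{Nik} N.~Nikolaev, \emph{Borel summability for nonlinear differential systems on characteristic domains}, arXiv:2201.04526.
\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, \emph{Enthalpy and the mechanics of AdS black holes}, arXiv:0904.2765.
\bibitem{CGKP} M.~Cveti\v c, G.~W.~Gibbons, D.~Kubiz\v n\'ak and C.~N.~Pope, \emph{Black hole enthalpy and an entropy inequality for the thermodynamic volume}, arXiv:1012.2888.
\bibitem{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer (1995), Section 5.1.
\bibitem{IW} V.~Iyer and R.~M.~Wald, \emph{Some properties of Noether charge and a proposal for dynamical black hole entropy}, Phys. Rev. D 50 (1994) 846.
\bibitem{FLLL} X.-H.~Feng, H.-S.~Liu, W.-T.~Lu and H.~L\"u, \emph{Horndeski gravity and the violation of reverse isoperimetric inequality}, Eur. Phys. J. C 77 (2017) 790, arXiv:1705.08970.
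\bibitem{DT} A.~De Felice and S.~Tsujikawa, \emph{Excluding static and spherically symmetric black holes in Einsteinian cubic gravity with unsuppressed higher-order curvature terms}, arXiv:2305.07217.
\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, \emph{On the stability of Einsteinian cubic gravity black holes in EFT}, arXiv:2306.02924.
\end{thebibliography}

\end{document}
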